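\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ques}{Question}

\begin{document}

\title{Shrinking With a Single Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bing's wild involution of $S^3$ comes from shrinking a binary tree of nested solid tori. Freedman and Starbird proved that the tori can be shrunk with almost no lengthening and with displacements below any prescribed positive sequence whose squares have infinite sum. Their construction runs in nested rounds, with new choices in each round. We give a short proof of their theorem in which one explicit formula positions the daughters of every torus. One identity then yields both the bound on length and the shrinking.
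\end{abstract}

\maketitle

\section{Introduction}

In 1952 Bing proved that two Alexander horned balls, glued by the identity along their boundaries, form a $3$-sphere \cite{bing52}. Exchanging the two halves gives his wild involution. The heart of the proof is the shrinking of a decomposition $\mathcal{D}$ of $S^3$. Different shrinks give conjugate involutions, so analytic questions about the conjugacy class, such as those studied in \cite{fs22}, lead one to ask how gentle a shrink can be.

\emph{Bing's decomposition}. Begin with an unknotted solid torus. Inside it place two thinner solid tori, its \emph{daughters}, clasped to each other at both ends so as to form a chain running once around their \emph{mother}. Repeat inside each daughter, and so on. The non-degenerate elements of $\mathcal{D}$ are the components of the intersection of all the generations. To shrink $\mathcal{D}$, one slides each pair of clasps around its mother in such a way that the diameters of the tori tend to zero.

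\emph{Earlier shrinks}. In Bing's first shrink, each daughter is made to meet one fewer of a family of meridional disks than her mother does. In \cite{bing88} he showed that the tori need hardly be lengthened. Freedman and Starbird \cite{fs25} then showed that the clasps need hardly be moved either: displacements smaller than $\epsilon_i$ in generation $i$ suffice whenever $\sum \epsilon_i^2=\infty$. Their result, which is formulated in a one-dimensional model, is Theorem \ref{thm:main} below.

Theirs is the only earlier proof we know of, and we refer to its arXiv version. It divides a torus into a part that re-traces an ancestor and a part made of small wiggles, and it has three nested iterations. The innermost walks along tangents to concentric circles, with a suitably distant center, until a third of the re-tracing part is lost. The next repeats this with new circles until the re-tracing part is short. The outermost starts over with smaller wiggles.

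\emph{The present shrink}. We use the same rule at every vertex of the tree. There are no rounds, stopping times, or diameter goals, and no division of the torus has to be maintained. Two changes make this possible. First, the displacement is tied to the current diameter. On a branch that fails to shrink, this forces the parameter intervals of the tori to stay in a bounded region. Second, the ratio of the two displacements is tied to the unused allowance of length. The allowance then never runs out, and a branch can stay in a bounded region only if the squares of its displacements have finite sum.

The model and two of the ideas come from \cite{fs25}. One is that small folds have small image; our Lemma \ref{lm:escape} is a pared-down relative of their Lemma 1, proved here from the definitions. The other is to put the two daughters on a tangent to a convex curve, so that both make progress of second order. Identity \eqref{eq:key} is a form of the classical computation that the square of a random walk, minus the sum of its squared steps, is a martingale. The unused length plays the role of a gambler's capital in the sense of Ville \cite{ville} and Shafer and Vovk \cite{sv}; see \cite{mt} for random series from that viewpoint. The proof uses no result from any of these sources.

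\section{A One-Rule Bing Shrink}

We first recall the model of \cite{fs25}. Tori are indexed by finite binary strings $\sigma$. A thin torus folded along the $x$-axis is recorded by a function $f_\sigma\colon I_\sigma=[c_\sigma,d_\sigma]\to[0,1]$. The domain measures the length of the torus, and
\[
D_\sigma=\diam f_\sigma(I_\sigma)
\]
measures its diameter. The daughters of $f_\sigma$ are determined by two \emph{clasp points} $a_\sigma<b_\sigma$ in $I_\sigma$, or equivalently by the two \emph{displacements}
\[
p_\sigma=a_\sigma-c_\sigma,\qquad q_\sigma=d_\sigma-b_\sigma .
\]
These may be any nonnegative numbers with $p_\sigma+q_\sigma<d_\sigma-c_\sigma$. Each daughter is cut short at one end and folded back at the other. Omitting the subscript $\sigma$ from $c,d,p,q$,
\begin{equation}\label{eq:fold}
\begin{aligned}
I_{\sigma0}&=[c-p,\ d-q], &\qquad f_{\sigma0}(x)&=f_\sigma(\max\{x,\,2c-x\}),\\
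I_{\sigma1}&=[c+p,\ d+q], & f_{\sigma1}(x)&=f_\sigma(\min\{x,\,2d-x\}).
\end{aligned}
\end{equation}

\begin{defin}
A \emph{Bing tree of functions} is a family $\{f_\sigma\}$ generated by \eqref{eq:fold} from the identity map $f_\varnothing$ of $[0,1]$. It \emph{shrinks} if $\max_{\abs{\sigma}=i}D_\sigma\to0$ as $i\to\infty$, where $\abs{\sigma}$ is the length of the string $\sigma$.
\end{defin}

By induction, each $f_\sigma$ is continuous and piecewise linear, with slopes $\pm1$, on an interval of positive length. So $f_\sigma$ does not increase distances, and $0<D_\sigma\le\min\{1,\,d_\sigma-c_\sigma\}$. The image of a daughter lies in the image of her mother, so $D_\sigma$ is nonincreasing along each branch.

We need one more fact about folding: if the domain moves off itself in small steps, then the image becomes small.

\begin{lemma}\label{lm:escape}
Let $\sigma$ be a descendant of $\tau$ in a Bing tree of functions, and suppose that all displacements on the path from $\tau$ to $\sigma$ are at most $\delta$. If $I_\sigma$ is disjoint from $I_\tau$, then $D_\sigma\le\delta$.
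\end{lemma}

\begin{proof}
Reflecting the domains exchanges the two lines of \eqref{eq:fold}, so it suffices to treat the case where $I_\sigma$ lies to the right of $z=d_\tau$. Put $E_\mu=f_\mu\bigl(I_\mu\cap[z,\infty)\bigr)$. Then $E_\tau$ is a point and $E_\sigma$ is the whole image of $f_\sigma$. We check that the inequality $\diam E_\mu\le\delta$ passes from mother to daughter along the path, the empty set having diameter $0$.

Since $\max\{x,2c_\mu-x\}\ge x$, we have $E_{\mu0}\subset E_\mu$. Since $\min\{x,2d_\mu-x\}\ge\min\{x,b_\mu\}$ for $x\in I_{\mu1}$, we have $E_{\mu1}\subset E_\mu$ if $z\le b_\mu$, and $E_{\mu1}\subset f_\mu([b_\mu,d_\mu])$ if $z>b_\mu$. The last set has diameter at most $q_\mu\le\delta$.
\end{proof}

\begin{thm}[Freedman--Starbird]\label{thm:main}
Let $\epsilon_L>0$, and let $\epsilon_0,\epsilon_1,\dots$ be positive numbers with $\sum\epsilon_i^2=\infty$. Then some Bing tree of functions shrinks and satisfies, at every $\sigma$,
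\begin{enumerate}
\item[(i)] $\abs{d_\sigma-c_\sigma}<1+\epsilon_L$, and
\item[(ii)] $\abs{a_\sigma-c_\sigma}<\epsilon_i$ and $\abs{d_\sigma-b_\sigma}<\epsilon_i$, where $i=\abs{\sigma}$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $\epsilon_L\le1$.

\emph{The rule}. Suppose that $f_\sigma$ has been constructed and satisfies (i), as $f_\varnothing$ does. Let $i=\abs{\sigma}$, and omit the subscript $\sigma$. The \emph{slack}
\[
s=1+\epsilon_L-(d-c)
\]
satisfies $0<s<2$. Let $r$ be the least integer such that $r\ge\abs{c_\mu}+2$ for all $\mu$ on the path from $\varnothing$ to $\sigma$, including $\sigma$. Choose the displacements by
\begin{equation}\label{eq:rule}
\boxed{\quad p=\frac13\min\{\epsilon_i,D\},\qquad q=\Bigl(1+\frac{2c}{w}\Bigr)p,\qquad\text{where}\quad w=\frac{r^2-c^2}{s}.\quad}
\end{equation}
Figure \ref{fig:arch} shows the geometry behind this formula.

\begin{figure}[ht]
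\centering
\begin{tikzpicture}
\draw[->] (-4.7,0) -- (4.9,0) node[right] {$c$};
\draw[->] (-4.7,0) -- (-4.7,2.5) node[above] {$s$};
\draw (-4,0) parabola bend (0,2) (4,0);
\draw[dashed] (-4,0) parabola bend (0,2.281) (4,0);
\draw[thick] (0,2.281) -- (3,1.156);
\fill (0,2.281) circle (0.06) node[above] {$\sigma0$};
\fill (1.5,1.719) circle (0.06) node[below left] {$\sigma$};
\fill (3,1.156) circle (0.06) node[above right] {$\sigma1$};
\node[below] at (-4,0) {$-r$};
\node[below] at (4,0) {$r$};
\end{tikzpicture}
\caption{The mother lies on the arch $s=(r^2-c^2)/w$, and her daughters lie on its tangent. Each daughter is therefore on a higher arch with the same feet, that is, one with smaller $w$. The step is exaggerated.}\label{fig:arch}
\end{figure}

\emph{The bounds}. Since $r^2-c^2\ge4\abs{c}+4$ and $s<2$, we have $w>2\abs{c}+2$. Hence $0<q<2p$, and $p+q<\min\{\epsilon_i,D\}$. This gives (ii). It also shows that the displacements are allowed, because $D\le d-c$.

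Let primes denote the quantities belonging to either daughter. By \eqref{eq:fold} we have $c'=c\pm p$ and $s'=s\mp(q-p)=s\mp2cp/w$. Therefore
\begin{equation}\label{eq:key}
w\,s'=r^2-c^2\mp2cp=r^2-(c')^2+p^2.
\end{equation}
The right side is positive, since $\abs{c'}\le\abs{c}+\frac13<r$. So $s'>0$, which is (i) for the daughter. Thus the rule defines a whole Bing tree satisfying (i) and (ii).

\emph{The shrinking}. Suppose this tree does not shrink. Then for some $\eta>0$ the strings with $D_\sigma\ge\eta$ form an infinite subtree. By K\"onig's lemma there is an infinite branch along which $D_\sigma$ decreases to a limit $D_\infty>0$. Choose $\tau$ on the branch with $\frac23D_\tau<D_\infty$. All displacements from $\tau$ onward are at most $\frac23D_\tau$, so by Lemma \ref{lm:escape} every later domain on the branch meets $I_\tau$. These domains have length less than $2$. Hence $c$ is bounded along the branch, and the nondecreasing integer $r$ is eventually constant.

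From then on $r'=r$, and dividing \eqref{eq:key} by $s'$ gives
\[
w=w'+\frac{p^2}{s'}>w'+\frac{p^2}{2}.
\]
Since $w$ stays positive, $\sum p^2$ converges along the branch. By \eqref{eq:rule}, so does $\sum_i\min\{\epsilon_i,D_\infty\}^2$. The terms of this series tend to zero, so all but finitely many of them equal $\epsilon_i^2$. This contradicts $\sum\epsilon_i^2=\infty$.
\end{proof}

\section{Conclusion and Questions}

The proof is complete. We add two remarks about it.

\emph{The squares are needed}. If $\sum\epsilon_i^2<\infty$, then no Bing tree satisfying (ii) shrinks. Indeed, choose a branch by tossing a fair coin. By \eqref{eq:fold}, the endpoints $c$ and $d$ are martingales bounded in $L^2$, so they converge almost surely and in mean. Their limits satisfy $\mathbb{E}(d_\infty-c_\infty)=1$. On some branch, then, an interval $J$ of positive length lies in all but finitely many of the domains. Mother and daughter agree wherever both are defined, so along this branch $f_\sigma|_J$ is eventually one fixed nonconstant function.

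\emph{The rule gives a rate}. Take $\epsilon_L\le1$ and $\epsilon_i=\epsilon\le1$ for all $i$, and suppose that $D_\sigma\ge\epsilon$ with $\abs{\sigma}=n$. On the path to $\sigma$ we have $p=\epsilon/3$, and every domain meets $[0,1]$ by Lemma \ref{lm:escape}. So $2\le r\le4$. By \eqref{eq:key},
\[
\frac{w'}{w}=\frac{(r')^2-(c')^2}{r^2-(c')^2+p^2}.
\]
When $r'=r$, this ratio is at most $(1+\epsilon^2/144)^{-1}\le e^{-\epsilon^2/145}$. There are at most two other steps. At each of them $r'=r+1$ and $\abs{c'}\le r-1$, so the ratio is less than $3$. Since $w$ starts at $4/\epsilon_L$ and stays above $2$, it follows that
\[
n<2+145\,\epsilon^{-2}\log(18/\epsilon_L).
\]
For $\epsilon=\epsilon_L=0.001$, all diameters are below $0.001$ after $1.5\times10^9$ generations. Freedman and Starbird estimate about $10^{12}$ generations for their construction \cite[Question 1]{fs25}.

They also ask about the analytic quality of the resulting involution. That question can now be put for one specific tree.

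\begin{ques}
What moduli of continuity occur for the Bing involutions obtained by realizing the rule \eqref{eq:rule} with solid tori in $S^3$, and how do they depend on the sequence $(\epsilon_i)$?
\end{ques}

\end{document}
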